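\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Nonnegative Prefix Paths and All-Alice Energy Games by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit energy games in which one player, Alice, owns every vertex. She moves a token forever through a directed graph with $n$ vertices and integer weights in $[-W,W]$, and the task is to find, for each starting vertex, the least initial energy with which she never runs out. Forster, Skarlatos, and de Vos solved this problem, and the All-Pairs Nonnegative Prefix Paths problem (APNP), deterministically in $\tilde O(n^\omega W^\omega)$ time. Their proof is a chain of reductions to fast algorithms for Dyck reachability and for shortest paths with negative weights.

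We give a short direct proof of both bounds whose only subroutine is ordinary transitive closure. A range of energy levels consists of two copies of a range half as high, so one transitive closure doubles the range that we can handle. Logarithmically many doublings solve APNP, and one backward pass over the computed relations yields the minimum energies.
\end{abstract}

\section{Introduction}

Energy games model systems that must run forever on a resource that is both spent and replenished~\cite{CAHS03,BFLMS08}. Two players, Alice and Bob, push a token through a weighted directed graph. The owner of the current vertex selects an edge, whose weight is added to the energy of the token. One asks for the least initial energy with which Alice can keep the energy nonnegative forever. General games can be solved in $O(mnW)$ time~\cite{BCDGR11}, where $n$ and $m$ count the vertices and edges and $W$ bounds the absolute weights. A recent preprint gives a quasipolynomial algorithm for the polynomial-time equivalent mean-payoff games~\cite{Ope26}. Our subject is the \emph{all-Alice case}, in which Bob owns no vertex.

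\paragraph{All-Pairs Nonnegative Prefix Paths.}
The APNP problem asks which ordered pairs of vertices are joined by a path that can be traveled with initial energy zero. Forster, Skarlatos, and de Vos~\cite{FSV23} solve it in $\tilde O(n^\omega W^\omega)$ time. They reduce the weights to $\{-1,0,1\}$ and then to $\{-1,1\}$, find the pairs joined by a \emph{Dyck path} (a path of the above kind with total weight zero), and finish with a transitive closure. The difficult step is Dyck reachability, for which they cite Bradford~\cite{Bra17}.

The simplest algorithm we know for that step is due to Mathiasen and Pavlogiannis~\cite{MP21}; see also~\cite{HKP21}. It has two nested loops. The inner loop finds \emph{bell-shaped} paths, whose energy first rises and then falls, by repeatedly doubling their height. The outer loop replaces these paths by shortcuts, and is shown to halve the number of local maxima on a witness path. Together with a polynomial bound on the length of shortest Dyck paths~\cite{DP86}, this gives $O(\log^2 n)$ transitive closures.

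\paragraph{Energy Games.}
Brim and Chaloupka~\cite{BC12} handle the all-Alice case in $\tilde O(mn)$ time. The $\tilde O(n^\omega W^\omega)$ algorithm of~\cite{FSV23} uses APNP to find the vertices that need no energy. It contracts them, identifies the other energies with distances in the contracted graph, and computes these with an algebraic shortest path algorithm for negative weights~\cite{San05,YZ05}.

\subsection{Our Results and Techniques}

We reprove the main result of~\cite{FSV23}, namely its Theorems~1.2 and~1.3. The other results of that paper (a conditional lower bound, the all-Bob case, and games without negative cycles) are independent of these, and we do not revisit them.

\paragraph{All-Pairs Nonnegative Prefix Paths.}
Our algorithm consists of $\lceil\log_2 n\rceil+1$ transitive closures of graphs with $3nW$ vertices.

\begin{theorem}\label{thm:apnp}
On directed graphs with $n$ vertices and integer weights in $[-W,W]$, APNP can be solved deterministically in $\tilde O(n^\omega W^\omega)$ time.
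\end{theorem}

The closest earlier work is the inner loop of~\cite{MP21}, which also doubles a height by a transitive closure on three copies of the vertex set. What we change is the invariant. We record \emph{all} connections between the bottom and the top of a range of energies, including those that leave the top, descend, and come back. Doubling is then exact for paths of every shape (Lemma~\ref{lem:double}). This removes the bell-shaped paths, the outer loop, the counting of local maxima, and the length bound for Dyck paths. By making the bottom and the top $W$ levels thick, we also avoid both reductions of the weights.

\paragraph{All-Alice.}
The relations computed for APNP already determine the minimum energies.

\begin{theorem}\label{thm:alice}
If Alice owns all vertices of a game graph with $n$ vertices and integer weights in $[-W,W]$, then all minimum sufficient energies can be computed deterministically in $\tilde O(n^\omega W^\omega)$ time.
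\end{theorem}

As in~\cite{BC12,CIP15,FSV23}, we start from vertices that need no energy. We then scan our relations once, in reverse order, with a Bellman--Ford update. This scan replaces the contraction, the characterization by distances, and the algebraic shortest path algorithm.

\paragraph{Origin of the techniques.}
Eliminating every other layer and then substituting back is the pattern of cyclic reduction for block tridiagonal systems~\cite{BGN70}, which also underlies logarithmic reduction for quasi-birth-death processes~\cite{LR93}. We use a Boolean version of it. Summarizing a subgraph by the connections on its boundary is likewise classical~\cite{LW88,Coh96}. Lemma~\ref{lem:runs} combines the standard device of discarding counter value with the one-dimensional case of Rackoff's argument~\cite{Rac78}. Our contribution is the observation that these elementary ideas suffice for both theorems.

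\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:apnp} proves Theorem~\ref{thm:apnp}, and Section~\ref{sec:alice} proves Theorem~\ref{thm:alice}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Throughout, $G=(V,E,w)$ is a directed graph with $n$ vertices and integer weights in $[-W,W]$, for an integer $W\ge1$. Paths may repeat vertices and edges. A path is \emph{nonempty} if it has an edge, and \emph{simple} if it repeats no vertex. Given an initial energy $a\in\mathbb Z_{\ge0}$, the \emph{energies} along a finite or infinite path $v_0v_1\cdots$ are
\[
a_i=a+\sum_{j<i}w(v_j,v_{j+1}).
\]
The path is \emph{$a$-feasible} if all $a_i$ are nonnegative. Along a simple path, the energies differ from $a$ by at most $(n-1)W$.

In APNP we must decide, for all $u,v\in V$, whether there is a nonempty $0$-feasible path from $u$ to $v$. (Allowing empty paths would only make the case $u=v$ trivial.)

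\paragraph{Energy Games.}
In a game graph every vertex has an outgoing edge. When Alice owns all vertices, a play is an infinite path of her choice. Thus the \emph{minimum sufficient energy} $e^*(v)$ is the least $a$ such that an infinite $a$-feasible path starts at $v$, and it is $\infty$ if there is no such $a$.

\paragraph{Transitive Closure.}
The transitive closure of a relation consists of the pairs joined by a chain of one or more of its pairs. As in~\cite{FSV23}, $\omega\ge2$ is an exponent such that $N\times N$ matrices can be multiplied in $\tilde O(N^\omega)$ time, where $\tilde O$ hides polylogarithmic factors. The only outside fact in our proofs is that the transitive closure of a relation on $N$ elements can be computed deterministically in $\tilde O(N^\omega)$ time, for instance by repeated squaring~\cite{AHU74}.

\section{All-Pairs Nonnegative Prefix Paths Problem}\label{sec:apnp}

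We work in the \emph{configuration graph}, whose vertex set is $V\times\mathbb Z_{\ge0}$. It has two kinds of edges:
\begin{itemize}
\item \emph{moves} $(u,a)\to(v,a+w(u,v))$, for $(u,v)\in E$ with $a+w(u,v)\ge0$;
\item \emph{drops} $(u,a)\to(u,a-1)$, for $a\ge1$.
\end{itemize}
A \emph{run} is a finite nonempty path in this graph. We group the configurations into \emph{layers}
\[
L_i=\{(v,a):\lfloor a/W\rfloor=i\},
\]
each of size $nW$, and say that a run is \emph{within $[i,j]$} if it stays in $L_i\cup\dots\cup L_j$. Two properties are immediate.
\begin{description}
\item[No skipping.] An edge changes the energy by at most $W$, and hence the layer by at most one.
\item[Shifting.] Adding the same integer $s$ to all energies of a run gives a run, provided that they remain nonnegative.
\end{description}
For a set $S$ of pairs of configurations, $S+s$ is the set obtained by adding $s$ to all energies. For $h\ge1$, define
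\[
R_h=\bigl\{(x,y):\ x,y\in L_0\cup L_h\cup L_{2h}\text{ and some run within $[0,2h]$ leads from $x$ to $y$}\bigr\}.
\]

\paragraph{Algorithm.}
Let $H$ be the least power of two with $H\ge n$.
\begin{enumerate}
\item Compute $R_1$, which by definition is the transitive closure of the subgraph induced by $L_0\cup L_1\cup L_2$.
\item Compute $R_2,R_4,\dots,R_H$ in turn, using Lemma~\ref{lem:double} below.
\item Report the pairs $(u,v)$ with $((u,0),(v,0))\in R_H$.
\end{enumerate}

\paragraph{Analysis of the algorithm.}
The first lemma is the doubling step. The second relates runs to paths of $G$ and shows that we may stop at $H$.

\begin{lemma}\label{lem:double}
Let $S$ consist of the pairs of $R_h$ with both ends in $L_0\cup L_{2h}$. Then $R_{2h}$ is the transitive closure of $S\cup(S+2hW)$.
\end{lemma}

\begin{proof}
The set $S$ records the runs within $[0,2h]$ with ends in $L_0\cup L_{2h}$. By shifting, $S+2hW$ records the runs within $[2h,4h]$ with ends in $L_{2h}\cup L_{4h}$. Any concatenation of such runs witnesses a pair of $R_{2h}$.

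Conversely, take a run witnessing a pair of $R_{2h}$ and cut it at every intermediate visit to $L_{2h}$. As no layer is skipped, each piece is within $[0,2h]$ or within $[2h,4h]$. Its ends lie in $L_0\cup L_{2h}\cup L_{4h}$, so they form a pair of $S$ or of $S+2hW$.
\end{proof}

\begin{lemma}\label{lem:runs}
Let $u,v\in V$ and $a,b\in\mathbb Z_{\ge0}$.
\begin{enumerate}
\item[(i)] If there is a run from $(u,a)$ to $(v,b)$, then $G$ has an $a$-feasible path from $u$ to $v$ with final energy at least $b$. This path is nonempty if $a=0$.
\item[(ii)] If $a<nW$ and $G$ has a nonempty $a$-feasible path from $u$ to $v$, then there is a run within $[0,2H]$ from $(u,a)$ to $(v,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Omit the drops, which can only raise the energies. If $a=0$, then the first edge of the run is a move.

(ii) Suppose that the energy on the path becomes at least $nW$. The first time this happens, at least one edge has been used and the energy is below $(n+1)W$. Replace the rest of the path by a simple path to $v$, along which the energy stays between $W$ and $2nW$. So in any case we have a nonempty path from $u$ to $v$ with all energies in $[0,2nW]$. Follow it by moves, and then drop to $(v,0)$. Since $n\le H$, this run is within $[0,2H]$.
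\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apnp}]
By Lemma~\ref{lem:runs} with $a=b=0$, the reported pairs are exactly those joined by a nonempty $0$-feasible path. The algorithm computes $\lceil\log_2n\rceil+1$ transitive closures on $3nW$ elements, and the input of each is written down in $O(n^2W^2)$ time.
\end{proof}

\section{The All-Alice Case}\label{sec:alice}

To prove Theorem~\ref{thm:alice}, we keep the relations $R_1,R_2,R_4,\dots,R_H$ and set
\[
Z=\{z\in V:((z,0),(z,0))\in R_H\}.
\]
By the previous section, $z\in Z$ if and only if a nonempty $0$-feasible path leads from $z$ back to $z$. Such a path can be repeated forever, so $e^*(z)=0$ for all $z\in Z$.

\paragraph{Algorithm.}
\begin{enumerate}
\item Set $e(v)\gets0$ for $v\in Z$, and $e(v)\gets\infty$ for all other $v$.
\item For $h=H,H/2,\dots,1$, perform \emph{round $h$}: for each $((u,a),(v,b))\in R_h$, in any order, set
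\[
e(u)\gets\min\bigl\{e(u),\ a+\max\{0,\,e(v)-b\}\bigr\}.
\]
\item Return $e$.
\end{enumerate}

\paragraph{Analysis of the algorithm.}
We first show that Alice can win only by reaching $Z$. We then cut her run to $Z$ into pieces, at most one for each round.

\begin{lemma}\label{lem:reachZ}
If $e^*(r)<\infty$, then there is a run within $[0,2H]$ from $(r,e^*(r))$ to $(z,0)$ for some $z\in Z$.
\end{lemma}

\begin{proof}
Take an infinite $e^*(r)$-feasible path from $r$, with energies $a_0,a_1,\dots$. These are nonnegative integers, so every suffix attains its minimum. Hence infinitely many indices $i$ satisfy $a_j\ge a_i$ for all $j\ge i$. Two of them belong to the same vertex $z$, and the part of the path between them is $0$-feasible. Thus $z\in Z$, and a nonempty $e^*(r)$-feasible path leads from $r$ to $z$. A simple path from $r$ to $z$ is $(n-1)W$-feasible and $e^*(z)=0$, so $e^*(r)<nW$. Now apply Lemma~\ref{lem:runs}(ii).
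\end{proof}

\begin{lemma}\label{lem:correct}
The algorithm returns $e=e^*$.
\end{lemma}

\begin{proof}
\emph{At all times $e\ge e^*$.} This is true initially. Consider an update for $((u,a),(v,b))$ with $e(v)$ finite, and put $s=\max\{0,e(v)-b\}$. Shifting gives a run from $(u,a+s)$ to $(v,b+s)$. By Lemma~\ref{lem:runs}(i), Alice can start at $u$ with energy $a+s$ and arrive at $v$ with energy at least $b+s\ge e(v)\ge e^*(v)$. Hence $a+s\ge e^*(u)$.

\emph{At the end $e\le e^*$.} Call a configuration $(u,a)$ \emph{covered} if $e(u)\le a$. Since $e$ never increases, covered configurations stay covered. The update rule has the following effect.
\begin{quote}
$(\ast)$\quad If $(x,y)\in R_h+s$ for some $s\ge0$, and $y$ is covered before round $h$, then $x$ is covered after round $h$.
\end{quote}
Indeed, write $x=(u,a+s)$ and $y=(v,b+s)$. Then $e(v)-b\le s$, so the update for $((u,a),(v,b))$ ensures $e(u)\le a+s$.

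Let $e^*(r)<\infty$ and take the run of Lemma~\ref{lem:reachZ}. For $h=1,2,4,\dots,H$, let $x_h$ be its first configuration whose layer is a multiple of $h$; this exists because the run ends in $L_0$. Let $x_{2H}=(z,0)$ be its last configuration. Then $x_1=(r,e^*(r))$, and $x_1,x_2,x_4,\dots,x_{2H}$ occur in this order. We claim that whenever $x_h\ne x_{2h}$, we have $(x_h,x_{2h})\in R_h+s$ for some $s\ge0$.

For $h=H$ this holds with $s=0$, since the run is within $[0,2H]$. For $h<H$, the layer of $x_h$ is $jh$ with $j$ odd, as otherwise $x_h=x_{2h}$. No layer is skipped, so the part of the run from $x_h$ to $x_{2h}$ is within $[(j-1)h,(j+1)h]$ and ends in one of these two extreme layers. The claim follows with $s=(j-1)hW$.

Initially $x_{2H}$ is covered. By $(\ast)$ and induction over the rounds, $x_h$ is covered after round $h$. For $h=1$ this says that $e(r)\le e^*(r)$.
\end{proof}

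\begin{proof}[Proof of Theorem~\ref{thm:alice}]
Correctness is Lemma~\ref{lem:correct}. The relations take $\tilde O(n^\omega W^\omega)$ time to compute, and each of the $\lceil\log_2n\rceil+1$ rounds scans at most $(3nW)^2$ pairs.
\end{proof}

\section{Conclusion}

Both APNP and the all-Alice case reduce to $\lceil\log_2n\rceil+1$ transitive closures on $3nW$ vertices, with $O(n^2W^2)$ further operations per closure.

Lemma~\ref{lem:double} uses only the shifting and no-skipping properties, so it remains true without drops. For weights in $\{-1,1\}$, a shortest Dyck path between two given vertices has $O(n^2)$ edges~\cite{DP86}. Taking $H=\Theta(n^2)$ therefore solves all-pairs Dyck reachability with $O(\log n)$ transitive closures, in place of the $O(\log^2n)$ of~\cite{MP21}.

We treat a layer as $nW$ unrelated vertices, although its $W$ levels are shifts of one another. We leave open whether an equally simple algorithm can use this to lower the dependence on $W$.

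\end{document}
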